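\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\allowdisplaybreaks

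\title{Constant-factor convex hull approximation of quadratic sets with indicator variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The convex hull of
$\cS_n=\{(x,X,z): X=xx^T,\ x(1-z)=0,\ x\geq 0,\ z\in\{0,1\}^n\}$
is known explicitly for $n\leq 2$, and relaxations for larger $n$ are assembled from these two cases.
We measure a relaxation by the factor by which $z$ must be enlarged to reach the convex hull, without changing $x$ and without increasing a given quadratic form.
For scaled diagonally dominant forms, we prove that a semidefinite relaxation with one matrix of order $2n+1$ has factor at most $20$, whatever the dimension, the sign pattern and the conditioning.
For a general convex form the factor is at most $20\gamma$, where $\gamma$ is its condition number relative to the best scaled diagonally dominant matrix.
In comparison, if $\delta$ is the smallest positive entry of $z$, the worst factor over scaled diagonally dominant forms is $1/\delta$ for the perspective relaxation, and $\Theta(\log(1/\delta))$ when the convex hull of $\cS_2$ is imposed on every pair.
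The upper bounds come from an explicit rounding algorithm whose supports are level sets of $z$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $Q$ be a positive semidefinite (PSD) matrix of order $n\geq 2$, let $\lambda\in\R^n_+$, and write $[n]:=\{1,\ldots,n\}$. We study relaxations of the problem
\begin{align}
\label{qpi}\tag{QI}
\min\quad & f(x)+\lambda^Tz, \qquad \text{where } f(x):=x^TQx+c^Tx+c_0,\\
\text{s.t.}\quad & x_i(1-z_i)=0,\quad \forall i\in[n],\nonumber\\
& x\in\R^n_+,\quad z\in\{0,1\}^n.\nonumber
\end{align}
It is the common core of models for sparse regression, signal recovery and portfolio selection. The objective becomes linear once $xx^T$ is replaced by a matrix variable $X$, so that~\eqref{qpi} amounts to linear optimization over the closed convex hull $\cconv(\cS_n)$ of
\[
\cS_n:=\Big\{(x,X,z):\ X=xx^T,\ x_i(1-z_i)=0\ \forall i\in[n],\ x\in\R^n_+,\ z\in\{0,1\}^n\Big\}.
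\]

This hull is intractable, and the usual remedy is to convexify a few variables at a time. The hull of $\cS_1$~\cite{akturk,fg,gunlin} gives the \emph{perspective relaxation}~\cite{dong}:
\[
\cP_n:=\Big\{(x,X,z):\ X\succeq xx^T,\ X_{ii}z_i\geq x_i^2\ \forall i\in[n],\ x\in\R^n_+,\ z\in[0,1]^n\Big\}.
\]
De Rosa and Khajavirad~\cite{derosa} describe $\cconv(\cS_2)$ in the original variables and give a separation algorithm for it. Applying their cuts to all pairs yields the \emph{bivariate relaxation}:
\[
\cB_n:=\Big\{(x,X,z)\in\cP_n:\ (x_i,x_j,X_{ii},X_{ij},X_{jj},z_i,z_j)\in\cconv(\cS_2)\ \ \forall i\neq j\Big\}.
\]
A third option is to linearize $xz^T$ and $zz^T$ as well. Let $\cR_n$ be the set of all $(x,X,z)$ for which there are a matrix $Y$ and a symmetric matrix $Z$ with
\begin{equation}\label{rlt}
\begin{pmatrix}1&x^T&z^T\\ x&X&Y\\ z&Y^T&Z\end{pmatrix}\succeq0,\qquad
\begin{aligned}
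&Y_{ii}=x_i, && 0\leq Y_{ij}\leq x_i,\\
&Z_{ii}=z_i, && 0\leq Z_{ij}\leq z_i,
\end{aligned}
\qquad\forall i,j\in[n].
\end{equation}
This is Shor's relaxation with some first-level inequalities of the reformulation-linearization technique (RLT)~\cite{sa}. Without those inequalities it is no stronger than $\cP_n$~\cite{han}. For $n=2$ and bounded variables, Zhang, Ouyang and Yang~\cite{zhang} prove that Shor's relaxation with the RLT inequalities is exact, as conjectured by Anstreicher and Burer~\cite{ansbur}.

Low-dimensional hulls are derived in order to be used when $n$ is large. This paper asks how close the resulting relaxations come to $\cconv(\cS_n)$.

\paragraph{Exact convexification for structured matrices.}
For fixed $Q$, the hull of the epigraph of $x^TQx$ has an extended formulation that is exponentially large in general~\cite{wei}. Compact formulations are known when $Q$ has rank one~\cite{rankone}, is tridiagonal~\cite{liu}, or is supported on a tree with few leaves~\cite{choi}, and strong formulations are known for M-matrices~\cite{mmatrix}. The natural domain of bivariate convexification is much larger. It consists of all sums of bivariate convex quadratics, that is, of the \emph{scaled diagonally dominant} (SDD) matrices~\cite{boman,fgh}. This class contains graph Laplacians and their signed versions, and Problem~\eqref{qpi} is NP-hard on it. Bivariate relaxations perform well in computations~\cite{fgh,han}, but to our knowledge no bound on their worst-case quality over this class is available.

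\paragraph{Approximation guarantees.}
Known guarantees for sparse quadratic optimization mostly compare $Q$ with a diagonal matrix. This is the case for diagonal relaxations~\cite{dwei}, for independent rounding in the presence of a ridge term~\cite{pilanci}, and for algorithms that lose a restricted condition number in the sparsity~\cite{axiotis,shalev}. The approximate formulations of~\cite{choi} also depend on the condition number. Such bounds degrade on SDD matrices, which may be singular. For problems with pairwise structure one can often get a factor of two by doubling the variables and solving a cut problem~\cite{hochbaum}, but that method does not bound the gap of the relaxations above.

\paragraph{Our contributions.}
We prove that every point of $\cR_n$ can be moved into $\cconv(\cS_n)$ by multiplying $z$ by at most $20$, keeping $x$ fixed, and changing $X$ so that no SDD quadratic form increases. For other convex forms, the factor is proportional to a condition number in which the diagonal matrices are replaced by all SDD matrices, and this dependence is tight. We also determine the worst-case factor of the two classical relaxations. If $\delta$ is the smallest positive entry of $z$, the results for SDD forms are:
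\begin{center}
\begin{tabular}{l|ccc}
relaxation & $\cP_n$ & $\cB_n$ & $\cR_n$\\ \hline
worst-case factor & $1/\delta$ & $\Theta(\log(1/\delta))$ & at most $20$
\end{tabular}
\end{center}
Thus the cuts of~\cite{derosa} improve exponentially on perspective cuts, and system~\eqref{rlt} removes the logarithm that remains.

Section~\ref{sec:main} states the results, and Section~\ref{sec:round} describes the rounding algorithm behind the bounds for $\cR_n$ and $\cB_n$. These two relaxations are analyzed in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. The auxiliary inequalities are proved in Section~\ref{sec:lemmata}.

\section{Main results}
\label{sec:main}

We call a matrix SDD if it is a sum of matrices $aa^T$ in which each $a\in\R^n$ has at most two nonzero entries. For $\gamma\geq1$, define the convex cone
\[
\cQ_\gamma:=\{Q:\ H\preceq Q\preceq\gamma H\ \text{for some SDD matrix } H\}.
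\]
Then $\cQ_1$ is the cone of SDD matrices, and $\cQ_\gamma$ contains every matrix that has condition number at most $\gamma$ after a diagonal scaling. It also contains badly conditioned matrices that are not SDD, such as finite element stiffness matrices of scalar elliptic problems on well-shaped meshes, with $\gamma$ independent of the mesh size~\cite{bhv}.

The \emph{dilation} of a point $(x,X,z)$ with respect to $Q$ is the infimum of the numbers $C\geq1$ for which there are $X'$ and $z'$ with
\begin{equation}\label{dil}
(x,X',z')\in\cconv(\cS_n),\qquad z'\leq Cz,\qquad \langle Q,X'\rangle\leq\langle Q,X\rangle .
\end{equation}
We bound the dilation by rounding. Throughout, $\omega$ is uniformly distributed on $(0,1]$, and functions of $\omega$ are regarded as random variables. A \emph{$(C,\gamma)$-rounding} of a point $(x,X,z)$ with $X\succeq xx^T$ is a bounded measurable map $\tilde x:(0,1]\to\R^n_+$ such that
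\begin{itemize}[leftmargin=3em]
\item[(R1)] $\E\,\tilde x=x$;
\item[(R2)] $\tilde x_i(\omega)=0$ whenever $\omega>Cz_i$;
\item[(R3)] $\Var(a^T\tilde x)\leq\frac1\gamma\,a^T(X-xx^T)a$ for every $a\in\R^n$ with at most two nonzero entries.
\end{itemize}
By Lemma~\ref{lem:dil}, such a rounding gives one point that satisfies~\eqref{dil} for all $Q\in\cQ_\gamma$ at once.

\begin{theorem}\label{th1}
For every $n$ and every $\gamma\geq1$, each point $(x,X,z)\in\cR_n$ has a $(20\gamma,\gamma)$-rounding. In particular, there is a point $(x,X',z')\in\cconv(\cS_n)$ with
\[
z'\leq20\gamma\,z\qquad\text{and}\qquad\langle Q,X'\rangle\leq\langle Q,X\rangle\quad\forall Q\in\cQ_\gamma .
\]
\end{theorem}

For the bivariate relaxation, a logarithm is both sufficient and necessary.

\begin{theorem}\label{th2}
The relaxation $\cB_n$ has the following properties.
\begin{itemize}[leftmargin=2em]
\item[I.] Let $\gamma\geq1$ and $\delta\in(0,1]$. If $(x,X,z)\in\cB_n$ and all positive entries of $z$ are at least $\delta$, then $(x,X,z)$ has a $(C,\gamma)$-rounding with $C=\max\{13,\,5\gamma\ln(1/\delta)\}$.
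\item[II.] Let $K$ be a positive integer, $n=2^K+1$ and $\delta=4^{-K}$. There is a point of $\cB_n$ with $\min_iz_i=\delta$ whose dilation with respect to the Laplacian of a path is at least $K/8\geq\frac1{12}\ln(1/\delta)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:persp}
For $\cP_n$ the worst dilation is exactly $1/\delta$. For the upper bound, take $X'=xx^T$ and round every positive $z_i$ up to one. For the lower bound, let $n=2$, $x=(1,0)$, $z=(\delta,0)$ and $X=xx^T+\delta^{-1}\one\one^T$, where $\one$ is the all-ones vector. With $a=(1,-1)$ we have $a^TXa=1$, while Part~(iii) of Lemma~\ref{lem:valid} gives $a^TX'a\geq1/(C\delta)$ whenever $(x,X',z')\in\cconv(\cS_2)$ and $z'\leq Cz$.
\end{remark}

\begin{remark}
Increasing entries of $z$ within $[0,1]$ preserves membership in $\cB_n$. Raising the entries below $1/n$ to $1/n$ adds at most one to $\sum_iz_i$. Hence every point of $\cB_n$ can be rounded, with (R1) and (R3), to expected support size $O(\gamma\log n)\,(1+\sum_iz_i)$.
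\end{remark}

We now state what Theorem~\ref{th1} means for Problem~\eqref{qpi}. Let $v(\lambda)$ be its optimal value, and let $v_{\cR}(\lambda)$ be the infimum of $\langle Q,X\rangle+c^Tx+c_0+\lambda^Tz$ over $\cR_n$. A \emph{level set} of $z$ is a set $\{i: z_i\geq t\}$; there are at most $n+1$ of them.

\begin{corollary}\label{cor}
Let $Q\in\cQ_\gamma$. Then
\[
v\Big(\frac{\lambda}{20\gamma}\Big)\leq v_{\cR}(\lambda)\leq v(\lambda).
\]
If $f\geq0$ on $\R^n_+$, then also $v(\lambda)\leq\max\{20,\sqrt{20\gamma}\}\,v_{\cR}(\lambda)$. Both bounds on $v$ are constructive: given any $(x,X,z)\in\cR_n$, they are met, with the objective value of this point in place of $v_{\cR}(\lambda)$, by feasible solutions whose indicators select a level set of $z$.
\end{corollary}

It therefore suffices to solve the relaxation, sort $z$, and minimize $f$ over each level set. This procedure needs neither $\gamma$ nor the matrix $H$. The next result shows that the dilation must grow linearly in $\gamma$, even if both relaxations are imposed.

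\begin{proposition}\label{prop:gamma}
For every $\gamma\geq1$ there are $n$, a matrix $Q\in\cQ_\gamma$, and a point of $\cR_n\cap\cB_n$ whose dilation with respect to $Q$ is at least $\gamma/650$.
\end{proposition}

Theorem~\ref{th1} extends to the bounded variables of~\cite{ansbur,zhang} and to the free variables of best subset selection.

\begin{proposition}\label{prop:variants}
Let $\gamma\geq1$ and $C=20\gamma$.
\begin{itemize}[leftmargin=2em]
\item[(i)] If a solution of~\eqref{rlt} also satisfies $x_i+z_j-1\leq Y_{ij}\leq z_j$ for all $i,j$, then $(x,X,z)$ has a $(C,\gamma)$-rounding with values in $[0,1]^n$.
\item[(ii)] Let $(\hat x,\hat X,\hat z,Y,Z)$ solve~\eqref{rlt} in dimension $2n$, with $Y_{i,n+i}=Y_{n+i,i}=0$ for all $i\in[n]$. Put $D=(I,\,-I)$, $x=D\hat x$, $X=D\hat XD^T$ and $z_i=\hat z_i+\hat z_{n+i}$. Then some bounded measurable map $\tilde x:(0,1]\to\R^n$ satisfies (R1)--(R3).
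\end{itemize}
\end{proposition}

\begin{remark}\label{rem:limits}
These results are approximate, they concern convex forms only, and we do not claim that $20$ is the best constant. Three limitations have known causes.
\begin{itemize}[leftmargin=2em]
\item[(a)] Exactness on SDD forms would solve an NP-hard problem. If $A$ is the adjacency matrix of a graph with stability number $\alpha$, the data $Q=I+\eta A$, $c=-2\cdot\one$, $c_0=0$ and $\lambda=(1-\eta)\one$ give $v(\lambda)=-\eta\alpha+O(\eta^2n^3)$ for $0<\eta\leq1/(2n)$.
\item[(b)] No constant factor can be expected for sums of trivariate squares. Any linear system can be written with three variables per equation using cost-free auxiliary variables, and the sparsest solution of a linear system is NP-hard to approximate within any constant~\cite{amaldi}.
\item[(c)] As with any statement about convex hulls, side constraints are controlled only in expectation. A hard cardinality constraint is a different matter; see~\cite{lin} for conditional hardness results built on graph Laplacians.
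\end{itemize}
\end{remark}

The point in Part~II of Theorem~\ref{th2} is cut off by inequalities on three variables. We do not know whether imposing $\cconv(\cS_3)$ on all triples, together with $X\succeq xx^T$, gives a constant dilation.

\section{The rounding algorithm}
\label{sec:round}

Fix $(x,X,z)$ with $X\succeq xx^T$ and $z\in[0,1]^n$. Let $\be,\bx_1,\ldots,\bx_n$ be vectors in a finite-dimensional Euclidean space $V$ with
\begin{equation}\label{gram}
\|\be\|=1,\qquad\langle\bx_i,\be\rangle=x_i,\qquad\langle\bx_i,\bx_j\rangle=X_{ij}.
\end{equation}
For $\by\in V$ put $m(\by):=\langle\by,\be\rangle$ and $\sigma^2(\by):=\|\by\|^2-m(\by)^2$. Adding a multiple of $\be$ to $\by$ does not change $\sigma^2(\by)$.

We construct a nonlinear map $G$ from $V$ to random variables that preserves means, contracts the variance of differences, and sends each $\bx_i$ to a nonnegative function with small support. The map is built from functions $\ell_1,\ldots,\ell_n:V\to\R$. Given such functions, we call $\by\in V$ \emph{admissible} if
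\[
m(\by)\geq0,\qquad\ell_j(\by)\leq m(\by),\qquad\ell_j(b\be-\by)\leq bz_j\qquad\forall j\in[n],\ b\geq0 .
\]
The functions form a \emph{test system} if
\begin{itemize}[leftmargin=3em]
\item[(T1)] each $\ell_j$ is $\sqrt{z_j}$-Lipschitz and satisfies $\ell_j(a\by)=a\,\ell_j(\by)$ for $a\geq0$;
\item[(T2)] each $\bx_i$ is admissible and satisfies $\ell_i(\bx_i)\geq x_i$.
\end{itemize}
To interpret this, suppose that $(x,X,z)$ is the mean of a random point $(\xi,\xi\xi^T,\zeta)$ of $\cS_n$. Then we may take for $V$ a space of random variables and set $\ell_j(\by)=\E[\zeta_j\by]$, and every nonnegative random variable is admissible.

Let $C\geq13$, $\tau:=1/C$ and $\varepsilon:=1/10$. For $t\geq0$ define
\[
\phi_t(\by):=\max\Big(\{0\}\cup\big\{\ell_j(\by):\ z_j\leq\min\{t,\tau\}\big\}\Big),\qquad
\psi_t(\by):=\phi_t(\by)-\phi_t(-\by).
\]
Let $T:=\{z_1,\ldots,z_n\}\cap(0,\tau]$. By (T1), $\ell_j$ vanishes identically if $z_j=0$. Hence $t\mapsto\phi_t(\by)$ is a nondecreasing right-continuous step function that is zero at $t=0$ and jumps only at points of $T$. We write $[\phi(\by)]_t$ and $[\psi(\by)]_t$ for the jumps at $t$. For $t\in T$, define a probability density on $(0,1]$ by
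\begin{equation}\label{kernel}
k_t(\omega):=\frac{1+\varepsilon}{Ct}\Big(\frac{\omega}{Ct}\Big)^{\varepsilon}\ \ \text{if }\omega\leq Ct,\qquad k_t(\omega):=0\ \ \text{otherwise}.
\end{equation}

\medskip
\begin{algorithm}[H]
\KwIn{A test system, a number $C\geq13$, and a vector $\by\in V$}
\KwOut{A bounded function $G(\by):(0,1]\to\R$}
Find the number $\beta=\beta(\by)$ with $\beta+\psi_\tau(\by-\beta\be)=m(\by)$\;
\Return $G(\by):=\beta+\sum_{t\in T}[\psi(\by-\beta\be)]_t\,k_t$\;
\caption{Rounding a vector to a random variable}
\label{alg}
\end{algorithm}
\medskip

The first step is well defined. Indeed, $\psi_\tau$ is $2\sqrt\tau$-Lipschitz and $2\sqrt\tau<1$, so
\[
h_{\by}(b):=b+\psi_\tau(\by-b\be)
\]
is a strictly increasing bijection of $\R$. The number $\beta$ is a baseline for $\by$, defined in the manner of Huber's location estimator~\cite{huber}. The second step takes the mass above or below the baseline that is first detected by indicators of probability $t$, and spreads it over $(0,Ct]$. Using one random threshold $\omega$ for all variables is a standard device of dependent rounding~\cite{btv}.

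The quality of Algorithm~\ref{alg} depends on a single inequality for the test system.

\begin{proposition}\label{prop:round}
Suppose that a test system satisfies
\begin{equation}\label{hyp}
\int_0^\infty\big(\phi_t(\by)-\phi_t(\by')\big)^2\,\frac{dt}{t^2}\leq A\,\|\by-\by'\|^2\qquad\forall\by,\by'\in V,
\end{equation}
and that $C\geq\max\{13,5A\gamma\}$ for some $\gamma\geq1$. Then, for all $\by,\by'\in V$:
\begin{itemize}[leftmargin=2.5em]
\item[(i)] $\E\,G(\by)=m(\by)$, and $G(a\by+b\be)=aG(\by)+b$ for all $a,b\in\R$;
\item[(ii)] $\Var\big(G(\by)-G(\by')\big)\leq\sigma^2(\by-\by')/\gamma$;
\item[(iii)] if $\by$ is admissible, then $G(\by)\geq0$;
\item[(iv)] if $s\geq0$ and $\psi_t(\by)=m(\by)$ whenever $s\leq t\leq\tau$, then $G(\by)(\omega)=0$ for $\omega>Cs$.
\end{itemize}
Moreover, $\tilde x:=(G(\bx_1),\ldots,G(\bx_n))$ is a $(C,\gamma)$-rounding of $(x,X,z)$.
\end{proposition}

\begin{proof}
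(i) Each $k_t$ has integral one, so $\E\,G(\by)=\beta+\psi_\tau(\by-\beta\be)=m(\by)$. Each $\psi_t$ is odd and positively homogeneous, hence $\psi_t(a\by)=a\psi_t(\by)$ for every real $a$. Since the equation defining $\beta$ has a unique solution, $\beta(a\by+b\be)=a\beta(\by)+b$. The identity for $G$ follows.

(ii) Put $\bu=\by-\beta(\by)\be$, $\bu'=\by'-\beta(\by')\be$ and $\bd=\bu-\bu'$. Up to an additive constant, $G(\by)-G(\by')$ equals
\[
F:=\sum_{t\in T}\big([\psi(\bu)]_t-[\psi(\bu')]_t\big)\,k_t .
\]
The definition of $\beta$ gives $\psi_\tau(\bu)=m(\bu)$ and $\psi_\tau(\bu')=m(\bu')$, so $\E F=m(\bd)$. Apply~\eqref{hyp} to the pairs $(\bu,\bu')$ and $(-\bu,-\bu')$. The triangle inequality in $L^2(dt/t^2)$ gives
\[
\int_0^\infty\big(\psi_t(\bu)-\psi_t(\bu')\big)^2\,\frac{dt}{t^2}\leq4A\|\bd\|^2 .
\]
By Part~(i) of Lemma~\ref{lem:kernel}, and since $4(1+\varepsilon)^2<5$, we obtain $\E F^2\leq5A\|\bd\|^2/C\leq\|\bd\|^2/\gamma$. As $\gamma\geq1$,
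\[
\Var(F)\leq\frac{\|\bd\|^2}{\gamma}-m(\bd)^2\leq\frac{\sigma^2(\bd)}{\gamma}=\frac{\sigma^2(\by-\by')}{\gamma}.
\]

(iii) We have $h_{\by}(0)\leq\phi_\tau(\by)\leq m(\by)=h_{\by}(\beta)$, so $\beta\geq0$. Admissibility then gives $\phi_t(\beta\be-\by)\leq\beta t$ for all $t\geq0$. All jumps of $\phi$ are nonnegative, so Part~(ii) of Lemma~\ref{lem:kernel} yields
\[
G(\by)\geq\beta-\sum_{t\in T}[\phi(\beta\be-\by)]_t\,k_t\geq\beta-\frac{(1+\varepsilon)^2}{\varepsilon C}\,\beta=\Big(1-\frac{12.1}{C}\Big)\beta\geq0 .
\]

(iv) If $s>\tau$, no $\omega\in(0,1]$ exceeds $Cs$. Otherwise $h_{\by}(0)=m(\by)$, so $\beta=0$. The function $t\mapsto\psi_t(\by)$ has no jump in $(s,\tau]$, so $G(\by)$ is a combination of densities $k_t$ with $t\leq s$. These vanish for $\omega>Cs$.

It remains to consider $\tilde x$. It is nonnegative by (iii) and satisfies (R1) by (i). For $z_i\leq t\leq\tau$, condition (T2) gives $\phi_t(\bx_i)=x_i$ and, taking $b=0$, also $\phi_t(-\bx_i)=0$. Thus (R2) follows from (iv). Finally, (i) gives $a_i\tilde x_i+a_j\tilde x_j=G(a_i\bx_i)-G(-a_j\bx_j)$. By (ii), the variance of this random variable is at most $\sigma^2(a_i\bx_i+a_j\bx_j)/\gamma$, which is (R3) by~\eqref{gram}.
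\end{proof}

\section{Proof of Theorem~\ref{th1}}
\label{sec:proof1}

\subsection{A linear test system}

Let $(x,X,z,Y,Z)$ satisfy~\eqref{rlt}. The principal minors of order two give $z_i\geq z_i^2$, so $z\in[0,1]^n$. Write the matrix in~\eqref{rlt} as the Gram matrix of vectors $\be,\bx_1,\ldots,\bx_n,\bw_1,\ldots,\bw_n$, and put
\[
\ell_j(\by):=\langle\by,\bw_j\rangle .
\]
Condition (T1) holds because $\|\bw_j\|^2=Z_{jj}=z_j$. Condition (T2) holds because
\[
0\leq\ell_j(\bx_i)=Y_{ij}\leq x_i=\ell_i(\bx_i),\qquad\ell_j(b\be-\bx_i)=bz_j-Y_{ij}\leq bz_j .
\]
For $\by,\by'\in V$ and $\bd=\by-\by'$, linearity gives
\[
|\phi_t(\by)-\phi_t(\by')|\leq\max\Big(\{0\}\cup\big\{|\langle\bd,\bw_j\rangle|:\ z_j\leq t\big\}\Big).
\]
Since $Z$ is symmetric, $0\leq\langle\bw_i,\bw_j\rangle\leq\min\{z_i,z_j\}$. Lemma~\ref{lem:hardy} therefore gives~\eqref{hyp} with $A=4$. Proposition~\ref{prop:round} with $C=20\gamma$ provides the rounding, and Lemma~\ref{lem:dil} provides the point $(x,X',z')$. This proves Theorem~\ref{th1}. \qed

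\subsection{Consequences and extensions}

\paragraph{Proof of Corollary~\ref{cor}.}
Taking $Y=xz^T$ and $Z=zz^T$ shows that $\cS_n\subseteq\cR_n$, so $v_{\cR}(\lambda)\leq v(\lambda)$. Let $(x,X,z)\in\cR_n$ and $\Sigma=X-xx^T$. The objective value of this point is
\[
w=f(x)+\langle Q,\Sigma\rangle+\lambda^Tz .
\]
For $g\geq1$, take a $(20g,g)$-rounding $\tilde x$, and let $\tilde z(\omega)$ be the indicator vector of the level set $\{i: z_i\geq\omega/(20g)\}$. By (R2), the pair $(\tilde x(\omega),\tilde z(\omega))$ is feasible for every $\omega$. By (R1) and inequality~\eqref{cov} of Lemma~\ref{lem:dil},
\[
\E f(\tilde x)\leq f(x)+\frac\gamma g\langle Q,\Sigma\rangle,\qquad\E\,\lambda^T\tilde z\leq20g\,\lambda^Tz .
\]
For $g=\gamma$, it follows that $f(\tilde x)+\lambda^T\tilde z/(20\gamma)\leq w$ for some $\omega$. If $f\geq0$ on $\R^n_+$, all three terms of $w$ are nonnegative. Taking $g=\max\{1,\sqrt{\gamma/20}\}$, we have $\gamma/g\leq20g$, and hence $f(\tilde x)+\lambda^T\tilde z\leq20g\,w$ for some $\omega$. Taking the infimum over $\cR_n$ completes the proof. \qed

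\paragraph{Proof of Proposition~\ref{prop:variants}.}
We use the linear test system and Proposition~\ref{prop:round}.

(i) The additional inequalities say that $0\leq\ell_j(\be-\bx_i)\leq1-x_i$ for all $j$. Hence $\be-\bx_i$ is admissible, and $1-G(\bx_i)=G(\be-\bx_i)\geq0$.

(ii) Apply the construction to $(\hat x,\hat X,\hat z)$, and put $\by_i=\bx_i-\bx_{n+i}$ and $\tilde x_i=G(\by_i)$. The vectors $\by_i$ satisfy~\eqref{gram} for $(x,X)$, so (R1) and (R3) follow from Parts~(i) and~(ii) of Proposition~\ref{prop:round} as before. We have
\[
-\hat x_{n+i}\leq\ell_j(\by_i)=Y_{ij}-Y_{n+i,j}\leq\hat x_i,
\]
with equality on the left for $j=n+i$ and on the right for $j=i$. Thus $\psi_t(\by_i)=\hat x_i-\hat x_{n+i}=m(\by_i)$ whenever $z_i\leq t\leq\tau$, and Part~(iv) gives (R2). \qed

\paragraph{Proof of Proposition~\ref{prop:gamma}.}
Take an integer $r\geq\max\{2,\gamma\}$, and index $n=2^r$ variables by $u\in\{-1,1\}^r$. Define
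\[
x_u=z_u=\frac1r,\qquad X_{uv}=\frac{(u^Tv)^2}{r^3}.
\]
Let $W\subseteq\R^n$ be the span of the vectors $\chi_{ab}=(u_au_b)_u$ with $a<b$. Then
\[
X-xx^T=\frac2{r^3}\sum_{a<b}\chi_{ab}\chi_{ab}^T\succeq0,\qquad0\leq X_{uv}\leq X_{uu}=\frac1r .
\]
Hence~\eqref{rlt} holds with $Y=Z=X$. The point also lies in $\cB_n$, because for each pair $u\neq v$ there are two events of probability $1/r\leq1/2$ whose intersection has probability $X_{uv}$.

Let $\Pi$ be the orthogonal projection onto $W^\perp$, and put $Q=I+(\gamma-1)\Pi\in\cQ_\gamma$. Since $x\in W^\perp$,
\[
\langle Q,X\rangle=\frac nr+(\gamma-1)\frac n{r^2}\leq\frac{2n}r .
\]
By Lemma~\ref{lem:bonami}, $y^TQy\geq\frac{\gamma}{325}\,y^Ty$ for every $y\geq0$. Therefore every $(x,X',z')\in\cconv(\cS_n)$ with $z'\leq Cz$ satisfies
\[
\langle Q,X'\rangle\geq\frac\gamma{325}\sum_uX'_{uu}\geq\frac\gamma{325}\sum_u\frac{x_u^2}{Cz_u}=\frac{\gamma\,n}{325\,Cr}.
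\]
So~\eqref{dil} forces $C\geq\gamma/650$. \qed

\section{Proof of Theorem~\ref{th2}}
\label{sec:proof2}

\subsection{The upper bound: a test system in the original variables}

Let $(x,X,z)\in\cB_n$, and choose vectors as in~\eqref{gram}. There are no longer vectors representing the indicators. We replace the linear functions of Section~\ref{sec:proof1} by Lipschitz extensions in the sense of McShane~\cite{mcshane}:
\[
\ell_j(\by):=\sup_{s\geq0}\Big\{s\,x_j-\sqrt{z_j}\,\|\by-s\bx_j\|\Big\}.
\]
The perspective inequality reads $x_j\leq\sqrt{z_j}\,\|\bx_j\|$. It shows that each term in the supremum is at most $\sqrt{z_j}\,\|\by\|$, so $\ell_j$ is finite and $\ell_j(0)=0$. As a supremum of $\sqrt{z_j}$-Lipschitz functions, $\ell_j$ is $\sqrt{z_j}$-Lipschitz. Rescaling $s$ shows that it is positively homogeneous. Thus (T1) holds.

The choice $s=1$ gives $\ell_i(\bx_i)\geq x_i$. The inequalities in Parts~(i) and~(ii) of Lemma~\ref{lem:valid} involve at most two indices, so they hold on $\cB_n$. They state precisely that $\ell_j(\bx_i)\leq x_i$ and $\ell_j(b\be-\bx_i)\leq bz_j$. Thus (T2) holds.

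The function $\phi_t$ is identically zero for $t<\delta$, and it is $\sqrt{\min\{t,\tau\}}$-Lipschitz for all $t$. If $\delta>\tau$, then $\phi_t$ is zero for every $t$. If $\delta\leq\tau$, then $\tau\leq1/13$ gives
\[
\int_\delta^\infty\min\{t,\tau\}\,\frac{dt}{t^2}=\ln\frac\tau\delta+1\leq\ln\frac1\delta .
\]
In both cases~\eqref{hyp} holds with $A=\ln(1/\delta)$, and Part~I follows from Proposition~\ref{prop:round}.

\subsection{The lower bound: a point of the bivariate relaxation}

Put $N=2^K$ and index the variables by $0,1,\ldots,N$. Let $\nu(i)$ be the largest $j\in\{0,\ldots,K\}$ such that $2^j$ divides $i$. Define
\[
z_i:=4^{-\nu(i)},\qquad x_i:=\sum_{l=1}^K2^{-l}\,\dist(i,2^l\mathbb Z),\qquad X:=xx^T+pp^T+R\,\one\one^T,
\]
where $p=(0,1,\ldots,N)^T$ and $R>0$ is large. The vector $x$ is a sum of sawtooth functions, as in Takagi's function.

Clearly $X\succeq xx^T$. Let $i\neq j$, labeled so that $x_i\geq x_j$. The terms of $x_i$ with $l\leq\nu(i)$ vanish, and the term with index $l$ is nonnegative and $2^{-l}$-Lipschitz in $i$. Hence
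\[
0\leq x_i-x_j\leq|i-j|\sum_{l=\nu(i)+1}^K2^{-l}<\sqrt{z_i}\,|i-j| .
\]
For $M=xx^T+pp^T$ we have $M_{ii}-2M_{ij}+M_{jj}\geq(i-j)^2$, so Lemma~\ref{lem:pair} applies to this pair. As there are finitely many pairs, $(x,X,z)\in\cB_n$ once $R$ is large enough.

\subsection{The lower bound: summing over the scales}

Let $L$ be the Laplacian of the path, so that $y^TLy=\sum_{i=1}^N(y_i-y_{i-1})^2$. We split $L$ into $K$ scales and show that each scale is expensive on the convex hull. The argument is in the spirit of the distortion bound for diamond graphs~\cite{newman}.

For $0\leq j\leq K$, put $E_j(y):=2^{-j}\sum_{q=1}^{N/2^j}(y_{q2^j}-y_{(q-1)2^j})^2$. For each $i$ with $\nu(i)=j<K$, define the vector $a^i$ by
\[
(a^i)^Ty=2y_i-y_{i-2^j}-y_{i+2^j}.
\]
There are $N/2^{j+1}$ such indices $i$. The identity $\alpha^2+\alpha'^2=\frac12(\alpha+\alpha')^2+\frac12(\alpha-\alpha')^2$, applied to consecutive increments, gives $E_j(y)=E_{j+1}(y)+2^{-j-1}\sum_{\nu(i)=j}((a^i)^Ty)^2$. Summing over $j$,
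\begin{equation}\label{haar}
y^TLy=\frac{(y_N-y_0)^2}{N}+\sum_{j=0}^{K-1}2^{-j-1}\sum_{i:\,\nu(i)=j}\big((a^i)^Ty\big)^2 .
\end{equation}

We claim that $(a^i)^Tx=1$ for all these $i$. Let $\nu(i)=j$. The sawtooth terms with $l\leq j$ vanish at $i$ and at $i\pm2^j$. Those with $l\geq j+2$ have their breakpoints at multiples of $2^{j+1}$, so they are affine on $[i-2^j,i+2^j]$. The term with $l=j+1$ equals $1/2$ at $i$ and zero at $i\pm2^j$. This proves the claim.

Since $x_0=x_N=0$, identity~\eqref{haar} gives $x^TLx=N\sum_{j<K}4^{-j-1}<N/3$. Together with $p^TLp=N$ and $L\one=0$, this yields
\begin{equation}\label{cheap}
\langle L,X\rangle<\frac{4N}3 .
\end{equation}

Now let $(x,X',z')\in\cconv(\cS_n)$ with $z'\leq Cz$. If $\nu(i)=j<K$, then $\nu(i\pm2^j)\geq j+1$. The entries of $z'$ on the support of $a^i$ thus sum to at most $\frac32C4^{-j}$, and Part~(iii) of Lemma~\ref{lem:valid} gives $(a^i)^TX'a^i\geq2\cdot4^j/(3C)$. By~\eqref{haar} and $X'\succeq0$,
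\[
\langle L,X'\rangle\geq\sum_{j=0}^{K-1}2^{-j-1}\cdot\frac N{2^{j+1}}\cdot\frac{2\cdot4^j}{3C}=\frac{NK}{6C}.
\]
In view of~\eqref{cheap}, the inequality $\langle L,X'\rangle\leq\langle L,X\rangle$ forces $C>K/8$. Finally, $\ln(1/\delta)=K\ln4\leq3K/2$. This proves Part~II. \qed

\section{Technical lemmata}
\label{sec:lemmata}

None of the results in this section depends on the earlier ones. The first converts a rounding into a point of the convex hull.

\begin{lemma}\label{lem:dil}
Let $\tilde x$ be a $(C,g)$-rounding of $(x,X,z)$. Put $X'=\E\,\tilde x\tilde x^T$ and $z'_i=\min\{1,Cz_i\}$. Then $(x,X',z')\in\cconv(\cS_n)$, and
\begin{equation}\label{cov}
\langle Q,X'-xx^T\rangle\leq\frac\gamma g\,\langle Q,X-xx^T\rangle\qquad\forall Q\in\cQ_\gamma .
\end{equation}
In particular, if $g=\gamma$, then~\eqref{dil} holds for all $Q\in\cQ_\gamma$.
\end{lemma}

\begin{proof}
Let $\tilde z_i(\omega)$ be one if $\omega\leq Cz_i$ and zero otherwise. By (R2), $(\tilde x,\tilde x\tilde x^T,\tilde z)$ takes values in $\cS_n$. Its mean is $(x,X',z')$, which therefore lies in $\cconv(\cS_n)$. The matrices $\Sigma'=X'-xx^T$ and $\Sigma=X-xx^T$ are PSD. If $H$ is SDD and $H\preceq Q\preceq\gamma H$, then (R3) gives
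\[
\langle Q,\Sigma'\rangle\leq\gamma\langle H,\Sigma'\rangle\leq\frac\gamma g\langle H,\Sigma\rangle\leq\frac\gamma g\langle Q,\Sigma\rangle .\qedhere
\]
\end{proof}

The second lemma explains the choice of the densities~\eqref{kernel}. Its first part bounds a combination of densities in terms of the partial sums of the coefficients. Its second part keeps the rounding nonnegative, and is the reason for taking $\varepsilon>0$.

\begin{lemma}\label{lem:kernel}
Let $T\subset(0,1/C]$ be finite, let $a_t\in\R$ for $t\in T$, and put $g(s)=\sum_{t\leq s}a_t$.
\begin{itemize}[leftmargin=2em]
\item[(i)] We have $\displaystyle\int_0^1\Big(\sum_{t\in T}a_tk_t(\omega)\Big)^2d\omega\leq\frac{(1+\varepsilon)^2}{C}\int_0^\infty g(s)^2\,\frac{ds}{s^2}$.
\item[(ii)] If all $a_t\geq0$ and $g(s)\leq bs$ for all $s>0$, then $\displaystyle\sum_{t\in T}a_tk_t(\omega)\leq\frac{(1+\varepsilon)^2}{\varepsilon C}\,b$ for all $\omega$.
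\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\alpha>0$, the formula $\frac{1}{2\alpha}e^{-\alpha|u|}=\frac1{2\pi}\int_{\R}\frac{e^{\mathrm{i}u\theta}}{\alpha^2+\theta^2}\,d\theta$ gives
\[
J(\alpha):=\sum_{s,t\in T}\frac{a_sa_t}{\sqrt{st}}\cdot\frac{e^{-\alpha|\ln s-\ln t|}}{2\alpha}
=\frac1{2\pi}\int_{\R}\Big|\sum_{t\in T}a_t\,t^{-1/2+\mathrm{i}\theta}\Big|^2\frac{d\theta}{\alpha^2+\theta^2}.
\]
Hence $J$ is nonincreasing. For $s\leq t$, direct integration gives
\[
\int_0^1k_sk_t\,d\omega=\frac{(1+\varepsilon)^2}{C}\cdot\frac1{\sqrt{st}}\cdot\frac{(s/t)^{1/2+\varepsilon}}{1+2\varepsilon}.
\]
So the left-hand side of (i) equals $\frac{(1+\varepsilon)^2}{C}J(\frac12+\varepsilon)$. On the other hand,
\[
\int_0^\infty g(s)^2\,\frac{ds}{s^2}=\sum_{s,t\in T}\frac{a_sa_t}{\max\{s,t\}}=J(\tfrac12).
\]

(ii) Put $r=\omega/C$. For $t\geq r$ we have $k_t(\omega)=\frac{(1+\varepsilon)^2}{C}\,r^\varepsilon\int_t^\infty s^{-2-\varepsilon}ds$, and for $t<r$ we have $k_t(\omega)=0$. Therefore
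\[
\sum_{t\in T}a_tk_t(\omega)\leq\frac{(1+\varepsilon)^2}{C}\,r^\varepsilon\int_r^\infty g(s)\,s^{-2-\varepsilon}ds
\leq\frac{(1+\varepsilon)^2}{C}\,b\,r^\varepsilon\int_r^\infty s^{-1-\varepsilon}ds=\frac{(1+\varepsilon)^2}{\varepsilon C}\,b .\qedhere
\]
\end{proof}

The next lemma accounts for the difference between $\cR_n$ and $\cB_n$. In $\cR_n$, vectors representing indicators of very different probabilities are nearly orthogonal, so one vector cannot be well correlated with all scales at once. The statement is a maximal form of Hardy's inequality, and the proof follows the classical treatment of the kernel $1/\max\{s,t\}$ in~\cite[Chapter~IX]{hlp}.

\begin{lemma}\label{lem:hardy}
Let $z\in\R^n_+$, and let $\bw_1,\ldots,\bw_n\in V$ satisfy $|\langle\bw_i,\bw_j\rangle|\leq\min\{z_i,z_j\}$ for all $i,j$. For $\bd\in V$, put $M(t)=\max(\{0\}\cup\{|\langle\bd,\bw_j\rangle|: z_j\leq t\})$. Then
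\[
\int_0^\infty M(t)^2\,\frac{dt}{t^2}\leq4\|\bd\|^2 .
\]
\end{lemma}

\begin{proof}
Since $\bw_j=0$ when $z_j=0$, the bounded step function $M$ vanishes near zero. Hence $h(t):=M(t)/t$ satisfies $I:=\int_0^\infty h^2\,dt<\infty$. Choose a step function $\bw(t)\in\{0\}\cup\{\pm\bw_j: z_j\leq t\}$ with $\langle\bd,\bw(t)\rangle=M(t)$, and put $\bv=\int_0^\infty h(t)\bw(t)\,dt/t$. Then $\langle\bd,\bv\rangle=I$. From $|\langle\bw(s),\bw(t)\rangle|\leq\min\{s,t\}$ and $2h(s)h(t)\leq h(s)^2\sqrt{s/t}+h(t)^2\sqrt{t/s}$, we get
\[
\|\bv\|^2\leq\int_0^\infty\!\!\int_0^\infty\frac{h(s)h(t)}{\max\{s,t\}}\,dt\,ds
\leq\int_0^\infty h(s)^2\int_0^\infty\frac{\sqrt{s/t}}{\max\{s,t\}}\,dt\,ds=4I .
\]
Thus $I\leq\|\bd\|\,\|\bv\|\leq2\|\bd\|\sqrt I$.
\end{proof}

We use three families of valid inequalities. Up to scaling, the first appears in~\cite{mmatrix}, and it is closely related to the cuts in~\cite[Proposition~2]{derosa}. The third is the rank-one inequality of~\cite{rankone}.

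\begin{lemma}\label{lem:valid}
Let $(x,X,z)\in\cconv(\cS_n)$, and choose vectors as in~\eqref{gram}. For all $i,j\in[n]$, $s,b\geq0$ and $a\in\R^n$:
\begin{itemize}[leftmargin=2.5em]
\item[(i)] $sx_j-x_i\leq\sqrt{z_j}\,\|s\bx_j-\bx_i\|$;
\item[(ii)] $sx_j-bz_j\leq\sqrt{z_j}\,\|s\bx_j+\bx_i-b\be\|$;
\item[(iii)] $(a^Tx)^2\leq(a^TXa)\sum_{l:\,a_l\neq0}z_l$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{gram}, both sides of each inequality are continuous functions of $(x,X,z)$. We may thus assume that $(x,X,z)$ is the mean of a finitely supported random point $(\xi,\xi\xi^T,\zeta)$ of $\cS_n$. Let $\zeta_*$ be the maximum of the $\zeta_l$ over the support of $a$. Then, pointwise,
\[
s\xi_j-\xi_i\leq\zeta_j(s\xi_j-\xi_i),\qquad s\xi_j-b\zeta_j\leq\zeta_j(s\xi_j+\xi_i-b),\qquad a^T\xi=\zeta_*\,a^T\xi .
\]
Take expectations and apply the Cauchy--Schwarz inequality, using $\E\zeta_j^2=z_j$ and $\E\zeta_*^2\leq\sum_{l:\,a_l\neq0}z_l$.
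\end{proof}

In the other direction, a single strict inequality guarantees membership in $\cconv(\cS_2)$ once a large multiple of $\one\one^T$ is added to $X$.

\begin{lemma}\label{lem:pair}
Let $x_1\geq x_2\geq0$ and $z_1,z_2\in(0,1]$. Let $M$ be a symmetric matrix of order two with $z_1(M_{11}-2M_{12}+M_{22})>(x_1-x_2)^2$. Then $(x,M+R\,\one\one^T,z)\in\cconv(\cS_2)$ for all sufficiently large $R$.
\end{lemma}

\begin{proof}
Let $\zeta_i$ be the indicator of the event $\omega\leq z_i$, and put
\[
\xi_2=\frac{x_2}{\min\{z_1,z_2\}}\,\zeta_1\zeta_2,\qquad\xi_1=\xi_2+\frac{x_1-x_2}{z_1}\,\zeta_1,\qquad B=\E\,\xi\xi^T .
\]
Then $(x,B,z)\in\cconv(\cS_2)$ and $B_{11}-2B_{12}+B_{22}=(x_1-x_2)^2/z_1$. With $P=M-B$, we have
\[
\det(P+R\,\one\one^T)=\det P+R\,(P_{11}-2P_{12}+P_{22}),
\]
and the coefficient of $R$ is positive by assumption. For large $R$, the matrix $P+R\,\one\one^T$ is therefore positive definite with positive entries. Its Cholesky factorization writes it as a sum of two matrices $gg^T$ with $g\geq0$. Adding such a matrix preserves membership in $\cconv(\cS_2)$: for any point $q$ of this set, $(1-\eta)q+\eta\,(g/\sqrt\eta,\,gg^T/\eta,\,\one)$ belongs to it and tends to $q+(0,gg^T,0)$ as $\eta\downarrow0$.
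\end{proof}

The last lemma says that nonnegative vectors are far from the subspace used in the proof of Proposition~\ref{prop:gamma}. It relies on Bonami's inequality~\cite{bonami} (see also~\cite[Chapter~9]{odonnell}): every polynomial $q$ of degree at most two on $\{-1,1\}^r$ satisfies $\|q\|_4\leq3\|q\|_2$, where the norms are taken under the uniform probability measure.

\begin{lemma}\label{lem:bonami}
Let $W$ be the span of the functions $u\mapsto u_au_b$, $a<b$, on $\{-1,1\}^r$, and let $\Pi$ be the orthogonal projection onto $W^\perp$. Then $\|y\|_2^2\leq325\,\|\Pi y\|_2^2$ for every nonnegative function $y$.
\end{lemma}

\begin{proof}
Put $q=y-\Pi y\in W$. H\"older's inequality $\|q\|_2^3\leq\|q\|_1\|q\|_4^2$ and Bonami's inequality give $\|q\|_2\leq9\|q\|_1$. Since $q$ has mean zero, its negative part $q_-$ satisfies $\|q\|_1=2\|q_-\|_1\leq2\|q_-\|_2$. Since $y\geq0$, we have $q_-\leq|y-q|$ pointwise. Hence $\|q\|_2\leq18\|\Pi y\|_2$, and $\|y\|_2^2=\|q\|_2^2+\|\Pi y\|_2^2\leq325\|\Pi y\|_2^2$.
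\end{proof}

\end{document}
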